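\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\EX}{\mathbb{E}^{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Time discretizations of arbitrary order for the non-linear filtering
problem with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We discretize the Kallianpur--Striebel functionals by positive recursive
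weights that involve the signal only through finitely many values of the sensor
function. For every $m\ge2$ the resulting filter has error $O(\delta^m)$ in
every $L^p$, along any partition of mesh $\delta$. The coefficients of the signal
may grow linearly and the sensor function polynomially. The rate persists when
the signal is replaced by a weak approximation of order $m$. For elliptic signals
and graded partitions it holds in total variation. We show that ellipticity
cannot be dropped from the last statement, and that $3/2$ is the best order
obtainable from linear measurements of the observation path.
\end{abstract}

\noindent\emph{MSC:} 60G35, 60H35, 60H07, 93E11.\\
\emph{Keywords:} non-linear filtering, high order time discretization,
unbounded sensor function, lower error bounds.

\section{Introduction}

Many systems of practical interest can be watched only through noisy
measurements. In the usual continuous time model the state is a diffusion $X$,
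the signal. The data form a process $Y$, the observation, obtained by adding
white noise to a sensor function $h(X)$. Filtering asks for the law $\pi_t$ of
$X_t$ given the data up to time $t$. Apart from a few cases, such as the
Kalman--Bucy and Bene\v{s} filters, this law has to be computed numerically; see
\cite{BC}. Particle methods start from the Kallianpur--Striebel formula
\eqref{ks}, which obtains $\pi_t$ by weighting the paths of the signal with a
likelihood. Such a method has to settle three matters:
\begin{itemize}
\item how the likelihood is replaced by a product of weights, one for each
interval of a partition of $[0,t]$;
\item how the signal is replaced by a Markov chain that can be simulated;
\item how the number of particles is kept under control.
\end{itemize}
This paper is about the first two.

The classical weights are those of Picard \cite{Pi}, who froze $h(X)$ on each
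interval and proved that the error is of first order in the mesh $\delta$.
Tanaka \cite{Ta} extended this to all $L^p$ norms and to measurable test
functions, and the leading error term is studied in \cite{CKO}. These weights
are combined with the Euler scheme in \cite{MT09} and with cubature in
\cite{CO13}. Crisan and Ortiz-Latorre \cite{CO14} obtained a second order
discretization from an It\^o--Taylor expansion of $h(X)$. In \cite{CO20} they
reached every order $m$ by taming the higher terms of the expansion, and pathwise
versions of these schemes are given in \cite{CLO}. As far as we know,
\cite{CO20} is the strongest result of this kind. It assumes that the drift, the
diffusion coefficient and the sensor function are bounded, with $2m-1$, $2m$ and
$2m+1$ bounded derivatives respectively, that the test function has $m+1$
derivatives, and that the partition is quasi-uniform and fine enough. The error
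is bounded in $L^2$ for the unnormalised filter and in $L^1$ for the normalised
one.

Two obstacles remain. First, boundedness excludes even the Kalman--Bucy model.
For unbounded $h$ the likelihood may have no moment of order greater than one,
whereas the arguments of \cite{Pi,Ta,CO14,CO20} rely on such moments. Second,
the weights of \cite{CO14,CO20} contain iterated integrals that mix $Y$ with the
noise driving $X$. They are therefore not functions of a discrete skeleton of the
signal, and those papers do not discretize the signal.

We remove both obstacles. Theorem \ref{main} gives every order, in every $L^p$
and for every partition, with unbounded coefficients and fewer derivatives than
in \cite{CO20}. The weights depend only on values of $h$ at grid points, and the
signal may be replaced by a weak approximation. The second order scheme is
particularly simple: it is Picard's scheme with the frozen value of $h(X)$
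updated at a uniformly distributed time in each interval. Theorem \ref{tv} gives
the same orders in total variation for elliptic signals. Theorem \ref{lower}
shows that two further improvements are impossible.

The weights come from interpolating the kernels of the Wiener chaos expansion of
one filtering step. That expansion is also the basis of the spectral method of
\cite{LMR}, and the interpolation formula is the usual one on a simplex
\cite{Ni}. To avoid moments of the likelihood we estimate $p$-th roots of the
unnormalised filter, a device familiar from asymptotic statistics \cite{IH}. As
in \cite{Ta}, cancellation between intervals is captured by the continuity of
the Skorohod integral. The lower bounds belong to the line of work started by
Clark and Cameron \cite{CC}. One of them uses a smooth degenerate equation built
for the purpose, in the spirit of \cite{JMY}.

Section \ref{s:frame} describes the model, and Section \ref{s:main} the schemes
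and the results. Section \ref{s:gen} contains a general approximation theorem,
from which Theorems \ref{main} and \ref{tv} are deduced in Section \ref{s:proof}.
Theorem \ref{lower} is proved in Section \ref{s:lower}. The proofs of the lemmas
are collected in Section \ref{s:tech}.

\section{The framework}\label{s:frame}

Fix $t>0$. On a probability space $(\Omega,\mathcal F,P)$ let
\[
X_s=X_0+\int_0^sf(X_v)\,dv+\int_0^s\sigma(X_v)\,dV_v,\qquad
Y_s=\int_0^sh(X_v)\,dv+W_s,\qquad s\le t,
\]
take values in $\R^{d_X}$ and $\R^{d_Y}$. Here $V$ and $W$ are standard Brownian
motions, and $X_0,V,W$ are independent. We always assume that $f$ and $\sigma$
are Lipschitz, that $h$ is continuous with polynomial growth, and that $X_0$ has
moments of all orders. Let $\mathcal Y_t$ be the completed $\sigma$-algebra
generated by $Y$, and let $\pi_t(\varphi)=\E[\varphi(X_t)|\mathcal Y_t]$. Put
\[
Z_t=\exp\Big(\int_0^th(X_s)\cdot dY_s-\frac12\int_0^t|h(X_s)|^2ds\Big),
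\qquad d\tilde P=Z_t^{-1}dP .
\]
The Cameron--Martin theorem, applied conditionally on $(X_0,V)$, shows that
$\tilde P$ is a probability measure under which $Y$ is a Brownian motion
independent of $(X_0,V)$. The law of $(X_0,V)$ is unchanged. The
Kallianpur--Striebel formula reads
\begin{equation}\label{ks}
\pi_t(\varphi)=\frac{\rho_t(\varphi)}{\rho_t(\one)},\qquad
\rho_t(\varphi)=\Et[\varphi(X_t)Z_t|\mathcal Y_t],
\end{equation}
and $\rho_t(\one)$ is the density of $P$ with respect to $\tilde P$ on
$\mathcal Y_t$.

We write $\|\cdot\|_p$ for the norm of $L^p(\tilde P)$, and $\EX$ for integration
over the signal variables with $Y$ held fixed. The signal started at $x$ is
$X^x$, its semigroup is $\sP_s$ and its generator is $L$.

\section{Main results}\label{s:main}

As in \cite{CO14}, $C_b^k$ consists of the $C^k$ functions whose derivatives of
orders $1,\dots,k$ are bounded; the functions themselves may be unbounded. The
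space $C_P^k$ consists of the $C^k$ functions that have polynomial growth
together with their derivatives up to order $k$. We put
$[z]_R=\max(-R,\min(z,R))$, coordinatewise for vectors. The symbol $w(x)$ stands
for a function $C(1+|x|)^N$. Constants, including those in $w$, may change from
line to line and may depend on the exponent of the norm being estimated. They
never depend on the partition.

Let $\tau=\{0=t_0<\dots<t_n=t\}$, $\delta_j=t_j-t_{j-1}$ and
$\delta=\max_j\delta_j$. For a fixed integer $r\ge1$, the \emph{nodes} are the
points $t_{j,l}=t_{j-1}+l\delta_j/r$, $0\le l\le r$. Given Markov kernels
$\sQ_s$, let $\hat X$ be a chain indexed by the nodes and independent of $Y$
under $\tilde P$. It starts from the law of $X_0$ and moves from $t_{j,l}$ to
$t_{j,l+1}$ according to $\sQ_{\delta_j/r}$. If $\sQ=\sP$ we take $\hat X=X$.

\begin{condition}[$\mathbf Q(m)$]
For $q\ge1$, $0<s\le t$ and $|\alpha|\le2m+1$,
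\[
\int|y-x|^q\,\sQ_s(x,dy)\le w(x)s^{q/2},\qquad
\Big|\int(y-x)^\alpha(\sQ_s-\sP_s)(x,dy)\Big|\le w(x)s^{m+1}.
\]
Every moment of $\hat X$ is bounded uniformly over the nodes and the partitions.
\end{condition}

These are the customary hypotheses for a weak approximation of order $m$; see
\cite[Chapter 2]{MT04}. For bounded smooth coefficients, cubature on Wiener space
of degree $2m+1$ \cite{LV} is an example in which $\sQ_s(x,\cdot)$ has finite
support.

The weight of the $j$-th interval is $G_j=G(\eta)$, where
$\eta=(\eta_0,\dots,\eta_r)$ and $\eta_l=h(\hat X_{t_{j,l}})$. To define it we
shift the interval to $[0,\Delta]$, with $\Delta=\delta_j$. For
$g:[0,\Delta]\to\R^{d_Y}$ and a multi-index
$i\in\{1,\dots,d_Y\}^k$ of length $|i|=k$, put
\[
\mathcal E(g)=\exp\Big(\int_0^\Delta g\cdot dY-\frac12\int_0^\Delta|g|^2ds\Big),
\qquad
I_i(K)=\int_{0<s_1<\dots<s_k<\Delta}K(s)\,dY^{i_1}_{s_1}\cdots dY^{i_k}_{s_k},
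\]
where the integrals are It\^o integrals. We consider three choices, each with its
order $\beta$.

\medskip\noindent\textbf{(A)} $\beta=3/2$, $r=1$:
\quad$G(\eta)=\mathcal E(\bar\eta)$, where
$\bar\eta_s=(1-s/\Delta)\eta_0+(s/\Delta)\eta_1$.

\medskip\noindent\textbf{(B)} $\beta=2$, $r=1$:
\quad$\displaystyle G(\eta)=\frac1\Delta\int_0^\Delta
\mathcal E\big(\eta_0\one_{[0,\theta)}+\eta_1\one_{[\theta,\Delta]}\big)\,d\theta$.

\medskip\noindent\textbf{(C)} $\beta=m\in\{2,3,\dots\}$, $r=m-1$. With
$s_0=0$, $s_{k+1}=\Delta$, $l_0=0$ and $l_{k+1}=r$, let
\begin{equation}\label{kernel}
K_i(s;\eta)=\sum_{0\le l_1\le\dots\le l_k\le r}\lambda_l(s)\,
\eta_{l_1}^{i_1}\cdots\eta_{l_k}^{i_k},\qquad
\lambda_l(s)=\prod_{\nu=0}^k\binom{r(s_{\nu+1}-s_\nu)/\Delta}{l_{\nu+1}-l_\nu},
\end{equation}
and
\[
S(\eta)=\sum_{1\le|i|\le2m}I_i\big(K_i(\cdot\,;\eta)\big),\qquad
G(\eta)=1+\Big[S\big([\eta]_{\Delta^{-1/4}}\big)\Big]_{1/2}.
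\]

In each case $G>0$. We write $m=\lceil\beta\rceil$ and define
\[
\rho_t^\tau(\varphi)=\Et\big[\varphi(\hat X_t)G_1\cdots G_n\,\big|\,\mathcal Y_t\big],
\qquad\pi_t^\tau(\varphi)=\rho_t^\tau(\varphi)/\rho_t^\tau(\one).
\]

\begin{theorem}\label{main}
Let the weights be given by (A), (B) or (C). Assume that either
\begin{itemize}
\item[(a)] $\sQ=\sP$, $\ f,\sigma\in C_b^{2m-2}$, $\ h\in C_P^{2m}$ and
$\varphi\in C_P^m$; or
\item[(b)] $\mathbf Q(m)$ holds, $\ f,\sigma\in C_b^\infty$ and
$h,\varphi\in C_P^\infty$.
\end{itemize}
Then for every $p\ge1$ there is a constant $C$ such that, for every partition,
\[
\big\|\rho_t(\varphi)-\rho_t^\tau(\varphi)\big\|_1\le C\delta^\beta,\qquad
\E\Big[\big|\pi_t(\varphi)-[\pi_t^\tau(\varphi)]_{1/\delta}\big|^p\Big]^{1/p}
\le C\delta^\beta .
\]
The truncation at $1/\delta$ can be omitted if $\varphi$ or $h$ is bounded. If
$h$ is bounded, then also
$\|\rho_t(\varphi)-\rho_t^\tau(\varphi)\|_p\le C\delta^\beta$.
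\end{theorem}

For elliptic signals the test function need not be smooth. We write
$\|\nu\|_{TV}=\sup_{|\varphi|\le1}|\nu(\varphi)|$.

\begin{theorem}\label{tv}
Let $f,\sigma\in C_b^\infty$, $h\in C_P^\infty$ and $\sigma\sigma^\top\ge c_0I$
for some $c_0>0$. Take $\sQ=\sP$ and the weights (B) or (C). For every $p\ge1$
there is a constant $C$ such that, for every partition with $n\ge2$,
\[
\E\big[\|\pi_t-\pi_t^\tau\|_{TV}^p\big]^{1/p}\le
C\Big(\delta_n^{1/2}+\max_{j<n}\frac{\delta_j^m}{(t-t_j)^{m/2}}\Big).
\]
For $t_j=t-t(1-j/n)^{2m}$ the right side is at most $Cn^{-m}$.
\end{theorem}

One would like to drop ellipticity from Theorem \ref{tv}, and to reach high order
with linear statistics of $Y$ alone. Neither can be done.

\begin{theorem}\label{lower}
Let $t=1$. For each of the following statements there are a constant $c>0$ and a
system with $f,\sigma\in C_b^\infty$, $d_Y=1$ and linear $h$ for which it holds
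for all $N\ge1$.
\begin{itemize}
\item[(i)] Let $\varphi(x)=x^1$. Let $M_1,\dots,M_N$ be the values of continuous
linear functionals of the path $Y$, where each functional may depend measurably
on the preceding values. Then, for every Borel function $F$,
\[
\E\,|\pi_1(\varphi)-F(M_1,\dots,M_N)|\ge cN^{-3/2}.
\]
\item[(ii)] Let $s_1,\dots,s_N\in[0,1]$. Let $\pi'$ be obtained from \eqref{ks}
by replacing $Z_1$ with any positive integrable function of
$h(X_{s_1}),\dots,h(X_{s_N})$ and the path $Y$. Then
\[
\E\,\|\pi_1-\pi'\|_{TV}\ge cN^{-1/2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
i. Part (a) of Theorem \ref{main} gives the rates of \cite{CO14}, with the
weights (B), and those of \cite{CO20}, with the weights (C), under weaker
hypotheses. It covers the Kalman--Bucy model and the cubic sensor. Our weights
differ from those of \cite{CO14,CO20}, and we make no claim about the latter for
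unbounded coefficients.

ii. The schemes are recursive, since $G_j$ uses only the nodes and the increments
of $Y$ in $[t_{j-1},t_j]$. In (B) the average over $\theta$ may be absorbed in
$\Et[\,\cdot\,|\mathcal Y_t]$, so that each particle draws its own $\theta$.
Taking $\theta=\Delta$ instead gives Picard's scheme.

iii. In (C) the observation enters through a fixed number of statistics
$I_i(\lambda_l)$ per interval, which are common to all particles. Together with a
finitely supported $\sQ$, part (b) thus gives a fully discrete filter of order
$m$.

iv. The weights (A) use $2d_Y$ linear functionals of $Y$ per interval. By Theorems
\ref{main} and \ref{lower}(i), the optimal order for linear measurements is
therefore exactly $3/2$. In particular, a second order scheme that is valid for
all the systems of Theorem \ref{main} cannot be a function of $O(n)$ linear
measurements.
\end{remark}

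\section{A general approximation result}\label{s:gen}

In this section $f,\sigma\in C_b^\infty$, $h\in C_c^\infty$, and
$\varphi\in C_P^\infty$ is strictly positive. These assumptions serve only to
justify differentiations and interchanges of integrals. When $\sQ=\sP$, the
constants depend on the data only through the conditions below, the moments of
$X_0$ and the growth bounds of $f,\sigma,h,\varphi$. When $\sQ\ne\sP$ they also
depend on bounds for finitely many derivatives of $f$ and $\sigma$, and on growth
bounds for those of $h$.

For Theorem \ref{tv} we must treat several test functions at once. We therefore
let $\varphi$ depend on an index $\iota$ in a finite set, with
$\sum_\iota\varphi_\iota\le w$. The index is suppressed, and for quantities
involving $\varphi$ the symbols $\Et$ and $\|\cdot\|_p$ include summation over
it. For Theorem \ref{main} there is only one test function.

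\subsection*{Relative norms}

For $q\ge1$, $z\in\R$ and $c>0$ let
\[
\Theta_q(z,c)=|z|^qc^{1-q},\qquad
\Psi_q(z,c)=\big((c+|z|)^{1/q}-c^{1/q}\big)^q .
\]
Both functions increase with $|z|$, decrease with $c$ and are positively
homogeneous of degree one. Both are convex in $(z,c)$; for $\Psi_q$ this holds
because the derivative of $\Psi_q(z,1)$ on $z>0$ is the increasing function
$(1-(1+z)^{-1/q})^{q-1}$. Hence, for any positive measure $\nu$,
\begin{equation}\label{jensen}
\Psi_q\Big(\int z\,d\nu,\int c\,d\nu\Big)\le\int\Psi_q(z,c)\,d\nu,
\quad\text{and likewise for }\Theta_q .
\end{equation}
The concavity of $c\mapsto c^{1/q}$ shows that $\Psi_q^{1/q}$ is subadditive in
$z$, that $\Psi_q(\lambda z,c)\le\lambda^q\Psi_q(z,c)$ for $\lambda\ge1$, and
that
\begin{align}
\Psi_q(z,c)&\le\min\big(|z|,\Theta_q(z,c)\big)\le C\Psi_q(z,c),\label{min}\\
\Psi_q(a-c,c)&\le|a^{1/q}-c^{1/q}|^q\le C\Psi_q(a-c,c),\qquad a\ge0.\label{root}
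\end{align}
For random variables $A$ and $c>0$ we put
\[
\|A\|_{q,c}=\big(\Et\,\Theta_q(A,c)\big)^{1/q},\qquad
\la A\ra_{q,c}=\big(\Et\,\Psi_q(A,c)\big)^{1/q}\le\|A\|_{q,c}.
\]
Both are subadditive in $A$.

\subsection*{The conditions}

Let $\sD_v$ be the Malliavin derivative with respect to $Y$, and let
$|u|_k=\sum_{|\alpha|\le k}|\partial^\alpha u|$. A family of kernels
$\sR(x,dy)=\varrho(x,y)\sP_\Delta(x,dy)$, $\varrho\ge0$, is called \emph{regular}
if $\int\varrho(x,y)^q\sP_\Delta(x,dy)\le w(x)$ for every $q\geq 1$, uniformly in
$\Delta$ and in any other parameters. In (W1) and (W2) below, $\eta$ is
deterministic.

\begin{condition}[$\mathbf W(\beta)$]
For $1\le|i|\le2\beta+1$ there are polynomials $K_i(s;\eta)$ in $\eta$, whose
degrees and coefficients are bounded uniformly in $s$ and $\Delta$, such that,
with $S(\eta)=\sum_iI_i(K_i(\cdot\,;\eta))$ and for every $q\ge1$:
\begin{itemize}
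\item[(W1)] $G>0$, $\ \Et G(\eta)\le1+C\Delta$ and
$\|\sD_vG(\eta)\|_{q,G(\eta)}\le w(\eta)$;
\item[(W2)] $\la G(\eta)-1-S(\eta)\ra_{q,1}\le w(\eta)\Delta^{\beta+1}$;
\item[(W3)] with $\eta_l^x=h(X^x_{l\Delta/r})$, the operators
\[
\Lambda_{i,s}u(x)=\EX\Big[\Big(K_i(s;\eta^x)-\prod_{\nu=1}^{|i|}h^{i_\nu}(X^x_{s_\nu})\Big)u(X^x_\Delta)\Big]
\]
satisfy $|\Lambda_{i,s}u|\le\Delta^{\beta+(1-|i|)/2}\,\sR|u|_m$ for all
$u\in C_P^\infty$, where the kernels $\sR$ are regular and do not depend on $u$.
\end{itemize}
\end{condition}

Let $X^{j,x}$ be the signal started from $x$ at time $t_j$, and let $Z^{j,x}$ be
its likelihood over $[t_j,t]$. Define
\[
u_j(x)=\EX\big[\varphi(X_t^{j,x})Z^{j,x}\big],\qquad
\mu_j(g)=\EX\big[g(\hat X_{t_j})G_1\cdots G_j\big],\qquad\ell_j=\mu_j(u_j).
\]
Then $\ell_0=\rho_t(\varphi)$ and $\ell_n=\rho_t^\tau(\varphi)$. The function
$u_j$ depends only on the increments of $Y$ after $t_j$, and
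\[
\sD_vu_j(x)=\EX\big[h(X_v^{j,x})\varphi(X_t^{j,x})Z^{j,x}\big],\qquad v>t_j .
\]
The pair $(X^{j,x},\log Z^{j,x})$ solves an equation with $C_b^\infty$
coefficients, and $Z^{j,x}$ has all moments. By the differentiability of
stochastic flows \cite[Section 4.6]{Ku} and Sobolev's inequality, $u_j$ and
$\sD_vu_j$ have versions in $C_P^\infty$, which may be differentiated under
$\EX$. Note also that
\begin{equation}\label{mass}
\Et u_j(x)\le w(x),\qquad\Et\mu_j(w)\le C .
\end{equation}
The second bound follows from (W1), as the weights are independent given
$\hat X$.

\begin{condition}[$\mathbf U(n',k)$]
There are numbers $\kappa_j\ge1$ such that, for $1\le j\le n'$,
$|\alpha|\le k$, $q\ge1$ and all $x,v$,
\[
\|\partial^\alpha u_j(x)\|_{q,u_j(x)}+\|\partial^\alpha\sD_vu_j(x)\|_{q,u_j(x)}
\le\kappa_j^{|\alpha|}w(x).
\]
\end{condition}

\begin{theorem}\label{general}
Assume $\mathbf W(\beta)$ and let $n'\le n$, $p\ge2$. Suppose that either
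$\sQ=\sP$ and $\mathbf U(n',m)$ holds, or there is one test function and
$\mathbf Q(m)$ and $\mathbf U(n',2m+2)$ hold with $\kappa_j=1$. If
$\varepsilon:=\max_{j\le n'}\kappa_j^m\delta_j^\beta\le C_0$, then
\[
\big\|\ell_{n'}^{1/p}-\ell_0^{1/p}\big\|_p\le C\varepsilon,
\]
where $C$ may depend on $C_0$. If $\sQ=\sP$, then also
$\|\ell_j^{1/p}-\ell_{j-1}^{1/p}\|_p\le C\delta_j^{1/2}$ for every $j\le n$.
\end{theorem}

The proof uses three lemmas. On the $j$-th interval, shifted to $[0,\Delta]$, let
\[
Tu(x)=\EX\big[\mathcal E(h(X^x))u(X_\Delta^x)\big],\qquad
\bar Tu(x)=\EX\big[G(\eta^x)u(X_\Delta^x)\big],
\]
and let $\hat T$ be defined as $\bar T$ with $\hat X$ in place of $X$. By the
Markov property, $\ell_{j-1}=\mu_{j-1}(Tu_j)$ and $\ell_j=\mu_{j-1}(\hat Tu_j)$.

\begin{lemma}\label{chaos}
For deterministic bounded $g$, an integer $k\ge0$ and $q\ge1$,
\[
\Big\la\mathcal E(g)-1-\sum_{1\le|i|\le k}I_i\Big(\prod_\nu g^{i_\nu}_{s_\nu}\Big)\Big\ra_{q,1}
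\le C\big(\|g\|_\infty\sqrt\Delta\big)^{k+1}.
\]
\end{lemma}

\begin{lemma}\label{replace}
Under the second set of hypotheses of Theorem \ref{general}, for $j\le n'$ and
$q\ge1$,
\[
\la\hat Tu_j(x)-\bar Tu_j(x)\ra_{q,\sP_\Delta u_j(x)}\le w(x)\Delta^{\beta+1}.
\]
\end{lemma}

\begin{lemma}\label{cancel}
Let $p\ge2$ and $|i|=k$, and let $I_i^j$ denote the iterated integral over the
$j$-th interval. Suppose that the kernel $B_j(s)\in\mathbb D^{1,p}$ depends only
on the increments of $Y$ outside that interval, and that
$\|B_j(s)\|_p+\|\sD_vB_j(s)\|_p\le b_j$ for almost all $(s,v)$. Then
\[
\Big\|\sum_jI_i^j(B_j)\Big\|_p\le C\Big(\sum_jb_j^2\delta_j^k\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $j$, and write $u=u_j$, $\mu=\mu_{j-1}$, $\Delta=\delta_j$ and
$c=\mu(\sP_\Delta u)$. The measure $\mu$, the increments of $Y$ in the $j$-th
interval and the function $u$ are independent. If $A$ is a random function that
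depends only on the increments after $t_{j-1}$, then \eqref{jensen} and
\eqref{mass} give
\begin{equation}\label{integrate}
\la A(x)\ra_{q,\sP_\Delta u(x)}\le b\,w(x)\ \text{ for all }x
\quad\Longrightarrow\quad\la\mu(A)\ra_{q,c}\le Cb .
\end{equation}
The same holds for $\|\cdot\|_{q,c}$.

\emph{Step 1: expansion over one interval.}
Let $\xi$ be a functional of $X^x$ and of the increments of $Y$ in the $j$-th
interval. By \eqref{jensen}, homogeneity and independence,
\[
\big\la\EX[\xi u(X_\Delta^x)]\big\ra_{q,\sP_\Delta u(x)}^q
\le\EX\big[w(X_\Delta^x)\la\xi\ra_{q,1}^q\big],
\]
where $\la\xi\ra_{q,1}$ is computed with the signal held fixed. We apply this to
the remainders in (W2) and in Lemma \ref{chaos}, the latter with $g=h(X^x)$ and
$k=0$ or $k=2\beta+1$. Since $\|S(\eta)\|_q\le w(\eta)\Delta^{1/2}$, we obtain
\begin{gather*}
\la Tu(x)-\sP_\Delta u(x)\ra_{q,\sP_\Delta u(x)}
+\la\bar Tu(x)-\sP_\Delta u(x)\ra_{q,\sP_\Delta u(x)}\le w(x)\Delta^{1/2},\\
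\Big\la\bar Tu(x)-Tu(x)-\sum_iI_i\big(\Lambda_{i,\cdot}u(x)\big)\Big\ra_{q,\sP_\Delta u(x)}
\le w(x)\Delta^{\beta+1}.
\end{gather*}
The first line, \eqref{integrate} and \eqref{root} prove the last assertion of the
theorem. Now let $j\le n'$, and put
\[
e_i(s)=\mu(\Lambda_{i,s}u),\qquad M=\sum_iI_i(e_i),\qquad
E=\ell_{j-1}-c,\qquad E'=\ell_j-\ell_{j-1}-M .
\]
Using \eqref{integrate}, and Lemma \ref{replace} if $\sQ\ne\sP$, we get for all
$q\ge1$
\begin{equation}\label{errors}
\la E\ra_{q,c}\le C\Delta^{1/2},\qquad
\la E'\ra_{q,c}\le C\Delta^{\beta+1}\le C\varepsilon\Delta .
\end{equation}

\emph{Step 2: the leading term.}
We claim that, for all $q\ge1$,
\begin{equation}\label{lead}
\|e_i(s)\|_{q,c}+\|\sD_ve_i(s)\|_{q,c}\le C\varepsilon\Delta^{(1-|i|)/2},\qquad
\|\sD_vc\|_{q,c}\le C .
\end{equation}
For a regular kernel, \eqref{jensen} and $\mathbf U(n',m)$ give
\[
\big\|\sR|u|_m(x)\big\|_{q,\sP_\Delta u(x)}^q
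\le\int\varrho(x,y)^q\,\big\||u|_m(y)\big\|_{q,u(y)}^q\,\sP_\Delta(x,dy)
\le\kappa_j^{mq}w(x).
\]
With (W3) and \eqref{integrate}, this bounds $e_i(s)$. If $v>t_j$, the derivative
falls on $u$. The same argument applies to $\sD_vu$, and for $\sD_vc$ it uses only
$\alpha=0$. If $v$ is in the $j$-th interval, both derivatives vanish. If $v$ is
in an earlier interval $j'$, the derivative replaces the factor $G_{j'}$ in $\mu$
by $\sD_vG_{j'}$. Since $\Theta_q(zz',cc')=\Theta_q(z,c)\Theta_q(z',c')$,
\eqref{jensen} and (W1) give, for $A=\Lambda_{i,s}u$ or $A=\sP_\Delta u$,
\[
\|(\sD_v\mu)(A)\|_{q,c}^q\le C\,\EX\Big[\|\sD_vG_{j'}\|_{q,G_{j'}}^q
\|A(\hat X_{t_{j-1}})\|^q_{q,\sP_\Delta u(\hat X_{t_{j-1}})}\Big].
\]
Here the inner norms are computed with $\hat X$ held fixed. Using (W1) again and
the moments of $\hat X$, we obtain \eqref{lead}.

The kernels $c^{1/q-1}e_i(s)$ are independent of the increments in the $j$-th
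interval. Hence Burkholder's inequality gives
\begin{equation}\label{M}
\|M\|_{q,c}\le C\varepsilon\Delta^{1/2},\qquad q\ge2 .
\end{equation}
Put $B_{j,i}(s)=c^{1/p-1}e_i(s)$. The chain rule and H\"older's inequality give
\begin{equation}\label{B}
\|B_{j,i}(s)\|_p+\|\sD_vB_{j,i}(s)\|_p
\le\|e_i\|_{p,c}+\|\sD_ve_i\|_{p,c}+\|e_i\|_{2p,c}\|\sD_vc\|_{2p,c}
\le C\varepsilon\Delta^{(1-|i|)/2}.
\end{equation}
To justify the chain rule, apply it to $(c+\epsilon)^{1/p-1}e_i(s)$ and let
$\epsilon\downarrow0$. The three terms in \eqref{B} provide the domination.

\emph{Step 3: taking roots.}
Let $\zeta=|E|+|M|+|E'|$. By \eqref{errors}, \eqref{M} and $\varepsilon\le C_0$,
we have $\la\zeta\ra_{q,c}\le C\Delta^{1/2}$ for all $q\ge2$. Put
\[
N_j=\ell_j^{1/p}-\ell_{j-1}^{1/p}-p^{-1}c^{1/p-1}M,\qquad
\Omega_0=\{\zeta\le c/2\}.
\]
On $\Omega_0$ both $\ell_{j-1}$ and $\ell_j$ are within $\zeta$ of $c$, so the
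mean value theorem gives
\[
|N_j|\le Cc^{1/p-1}|E'|+C\big(c^{1/(2p)-1}|M|\big)\big(c^{1/(2p)-1}\zeta\big).
\]
By \eqref{min} and H\"older's inequality,
\[
\|N_j\one_{\Omega_0}\|_p\le C\la E'\ra_{p,c}+C\|M\|_{2p,c}\la\zeta\ra_{2p,c}
\le C\varepsilon\Delta .
\]
Outside $\Omega_0$, \eqref{min} gives $c+\zeta\le C\Psi_q(\zeta,c)$. Therefore
$\Et[(c+\zeta)\one_{\Omega_0^c}]\le C\Delta^{q/2}$ for every $q\ge2$. Since
$\ell_{j-1},\ell_j\le c+\zeta$, taking $q$ large yields
\[
\|N_j\one_{\Omega_0^c}\|_p\le2\,\Et[(c+\zeta)\one_{\Omega_0^c}]^{1/p}
+\|M\|_{2p,c}\,\Et[c\one_{\Omega_0^c}]^{1/(2p)}
\le C\Delta^{\beta+1}\le C\varepsilon\Delta .
\]

\emph{Step 4: summation.} We have
\[
\ell_{n'}^{1/p}-\ell_0^{1/p}=\frac1p\sum_i\sum_{j\le n'}I_i^j(B_{j,i})+\sum_{j\le n'}N_j .
\]
By Lemma \ref{cancel}, \eqref{B} and Step 3, the $L^p$ norm of the right side is
at most $C(\sum_j\varepsilon^2\delta_j)^{1/2}+C\sum_j\varepsilon\delta_j\le
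C\varepsilon$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{tv}}\label{s:proof}

The next two lemmas verify the conditions of Theorem \ref{general}. They are
stated for smooth data, as in Section \ref{s:gen}. By the \emph{bounds in (a)} we
mean $|f(0)|$, $|\sigma(0)|$, the bounds for the derivatives of $f,\sigma$ of
orders $1,\dots,2m-2$, and the growth bounds for $|h|_{2m}$ and $|\varphi|_m$.

\begin{lemma}\label{weights}
The weights (A), (B) and (C) satisfy $\mathbf W(\beta)$. The constants depend on
the data only through the bounds in (a).
\end{lemma}

\begin{lemma}\label{backward}
(i) For one test function $\varphi\ge1$, $\mathbf U(n,k)$ holds for every $k$
with $\kappa_j=1$. The constants depend on $h$ and $\varphi$ only through growth
bounds for $|h|_k$ and $|\varphi|_k$. For $k=m$ they depend on the data only
through the bounds in (a).

(ii) If $\sigma\sigma^\top\ge c_0I$ and $\sum_\iota\varphi_\iota=1$, then
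$\mathbf U(n-1,m)$ holds with $\kappa_j=(t/(t-t_j))^{1/2}$. The constants do not
depend on the family $(\varphi_\iota)$, and depend on $h$ only through growth
bounds for its derivatives.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that, for $\varphi\ge1$ and $q\ge2$,
\begin{equation}\label{hell}
\big\|\rho_t(\varphi)^{1/q}-\rho_t^\tau(\varphi)^{1/q}\big\|_q\le C\delta^\beta .
\end{equation}
For smooth data with $h\in C_c^\infty$, this follows from Theorem \ref{general}
and Lemmas \ref{weights} and \ref{backward}(i). In case (a), mollify
$f,\sigma,h,\varphi$ and cut off $h$. This gives smooth data that converge locally
uniformly and satisfy the bounds in (a) uniformly. In case (b), only cut off $h$.
In both cases the constant in \eqref{hell} is uniform along the approximating
sequence.

Fix the partition. The approximating signals converge in every $L^q$, uniformly
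on $[0,t]$, and the weights are continuous in $\eta$. Thus $\varphi(X_t)Z_t$ and
$\varphi(\hat X_t)G_1\cdots G_n$ are limits in probability of their
approximations. They are also limits in $L^1(\tilde P)$. For $Z_t$ and for the
weights (A) and (B), this follows from Scheff\'e's lemma, since their conditional
mean given the signal is one. For (C) it follows from $G_j\le3/2$. As
$|a^{1/q}-b^{1/q}|^q\le|a-b|$, the bound \eqref{hell} passes to the limit.

We keep $\varphi\ge1$ and put $A=\rho_t^\tau(\varphi)-\rho_t(\varphi)$. With
$q=2$, \eqref{hell} and the Cauchy--Schwarz inequality give
$\|A\|_1\le C\delta^\beta$. Since $\rho_t(\one)\le\rho_t(\varphi)$, \eqref{min}
and \eqref{root} give
\[
\E\Big[\Big(1\wedge\frac{|A|}{\rho_t(\varphi)}\Big)^q\Big]
\le\Et\Big[\rho_t(\varphi)\Big(1\wedge\frac{|A|}{\rho_t(\varphi)}\Big)^q\Big]
\le C\la A\ra_{q,\rho_t(\varphi)}^q\le C\delta^{q\beta}.
\]
Let $r_\varphi=|A|/\rho_t(\one)$. Then
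$1\wedge r_\varphi\le\pi_t(\varphi)\,(1\wedge|A|/\rho_t(\varphi))$, and
$\pi_t(\varphi)$ has all moments under $P$. Hence
\begin{equation}\label{rphi}
\E[(1\wedge r_\varphi)^q]\le C\delta^{q\beta}\qquad\text{for all }q\ge1 .
\end{equation}
Any test function in the theorem is a difference of two such functions that are
at least $1$: add and subtract $C(1+|x|^2)^N$. So \eqref{rphi} and the $L^1$ bound
hold in general.

Let $\Omega_1=\{r_\varphi\le1,\ r_{\one}\le1/2,\ |\pi_t(\varphi)|\le1/\delta\}$.
On this event,
\[
\big|[\pi_t^\tau(\varphi)]_{1/\delta}-\pi_t(\varphi)\big|
\le|\pi_t^\tau(\varphi)-\pi_t(\varphi)|
\le2\big(r_\varphi+|\pi_t(\varphi)|r_{\one}\big).
\]
By \eqref{rphi}, this contributes at most $C\delta^\beta$ in $L^p(P)$. Also
$P(\Omega_1^c)\le C\delta^N$ for every $N$, and the error is always at most
$|\pi_t(\varphi)|+1/\delta$. The Cauchy--Schwarz inequality now gives the bound
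for $\pi_t^\tau$. The same argument works without truncation whenever all moments
of $\pi_t^\tau(\varphi)$ under $P$ are bounded uniformly in $\tau$, in particular
for bounded $\varphi$.

Finally, let $h$ be bounded. Then $\Et[G_j^q|\hat X]\le1+C\delta_j$ for every
real $q$ with $|q|\ge1$. For (A) and (B), use Jensen's inequality and
$\Et\mathcal E(g)^q=\exp(\frac12q(q-1)\int|g|^2)$. For (C), use
$G^q\le1+q(G-1)+C(G-1)^2$ together with $\Et(G-1)^2\le C\Delta$ and the bound
$|\Et G-1|\le C\Delta$ from the proof of Lemma \ref{weights}. Therefore $Z_t$,
$\rho_t(\varphi)$, $\rho_t^\tau(\varphi)$ and $1/\rho_t^\tau(\one)$ have all
moments under $\tilde P$, uniformly in $\tau$. So the truncation can be omitted.
The $L^p$ bound for $\rho_t^\tau$ follows from \eqref{hell} with $q=2p$,
H\"older's inequality and
$|a-b|\le q|a^{1/q}-b^{1/q}|(a\vee b)^{1-1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tv}]
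Let $\varepsilon_0$ be the expression in parentheses in the statement. We may
assume that $\varepsilon_0\le1$ and $p\ge2$. Let $(\varphi_\iota)$ be a finite
partition of unity by strictly positive functions in $C_P^\infty$. Apply Theorem
\ref{general} with $n'=n-1$ and Lemma \ref{backward}(ii), and use the last
assertion of that theorem for $j=n$. After removing the cut-off of $h$ as above,
we get
\[
\sum_\iota\Et\big|\rho_t(\varphi_\iota)^{1/p}-\rho_t^\tau(\varphi_\iota)^{1/p}\big|^p
\le C\varepsilon_0^p .
\]
Let $A=\sum_\iota|\rho_t(\varphi_\iota)-\rho_t^\tau(\varphi_\iota)|$. By
\eqref{jensen} and \eqref{root}, $\Et\Psi_p(A,\rho_t(\one))\le C\varepsilon_0^p$.
Moreover,
\[
\sum_\iota|\pi_t(\varphi_\iota)-\pi_t^\tau(\varphi_\iota)|
\le2\big(1\wedge A/\rho_t(\one)\big).
\]
By \eqref{min}, the left side has $L^p(P)$ norm at most $C\varepsilon_0$, where
$C$ does not depend on the partition of unity.

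Take smooth finite partitions of unity in which every function meeting the ball
of radius $N$ has support of diameter at most $1/N$. Make them strictly positive
by mixing with the constant partition in proportion $1/N$. Each
$g\in C_c(\R^{d_X})$ with $|g|\le1$ is then a uniform limit of sums
$\sum_\iota a_\iota\varphi_\iota$ with $|a_\iota|\le1$. Hence
$\liminf_N\sum_\iota|\nu(\varphi_\iota)|\ge\|\nu\|_{TV}$ for every finite signed
measure $\nu$, and Fatou's lemma gives the stated bound.

For the graded partition, put $k=n-j\ge1$. Then
$\delta_j\le Cn^{-1}(k/n)^{2m-1}$ and $t-t_j=t(k/n)^{2m}$, so
$\delta_j(t-t_j)^{-1/2}\le C/n$. Finally, $\delta_n=tn^{-2m}$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{s:lower}

A random variable $R$ in the sum of the Wiener chaoses of order at most two
satisfies $\|R\|_4\le3\|R\|_2$ by hypercontractivity \cite[Chapter 5]{Ja}. The
Paley--Zygmund inequality then gives
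\begin{equation}\label{pz}
\operatorname{Prob}\big(|R|\ge\|R\|_2/2\big)\ge1/144 .
\end{equation}

\begin{proof}[Proof of (i)]
Take $d_X=2$, $f=0$, $\sigma(x)=(0,x^1)^\top$, and let $h$ be the second
coordinate. Let $X_0$ be $(0,0)$ or $(1,0)$ with equal probabilities. Then
\[
\pi_1(\varphi)=\frac\Gamma{1+\Gamma},\qquad\rho_1(\one)=\frac{1+\Gamma}2,\qquad
\Gamma=\EX\exp\Big(\int_0^1V\,dY-\frac12\int_0^1V^2ds\Big).
\]
In particular $P\ge\tilde P/2$ on $\mathcal Y_1$, so it suffices to work under
$\tilde P$. The covariance operator of $V$ has eigenvalues
$\nu_k=((k-\frac12)\pi)^{-2}$. Let $e_k$ be its orthonormal eigenfunctions and
$y_k=\int e_k\,dY$. Integrating over the Karhunen--Lo\`eve coefficients of $V$
gives
\[
\log\Gamma=\text{const}+\frac12\sum_kb_ky_k^2,\qquad b_k=\frac{\nu_k}{1+\nu_k}.
\]

Each measurement has the form $\int g\,dY$. By induction on the number of
measurements, the conditional law of $(y_k)$ given $M=(M_1,\dots,M_N)$ is
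Gaussian, and its covariance is an orthogonal projection $\Pi$ of codimension at
most $N$. Let $Y'$ be a conditionally independent copy of $Y$ given $M$, with
corresponding $\Gamma'$, and put $R=\log\Gamma-\log\Gamma'$. Given $M$, the
variable $R$ is a sum of orthogonal terms in the first and second chaos. With
$B=\operatorname{diag}(b_k)$, the second term has variance
$\|\Pi B\Pi\|_{HS}^2$. By the min-max principle,
\[
\Et[R^2|M]\ge\|\Pi B\Pi\|_{HS}^2\ge\sum_{k>N}b_k^2\ge cN^{-3}.
\]
Choose $\ell$ with $\tilde P(|\log\Gamma|>\ell)\le10^{-3}$. By \eqref{pz}, with
probability at least $1/144-2\cdot10^{-3}$ we have $|R|\ge cN^{-3/2}$ and
$|\log\Gamma|,|\log\Gamma'|\le\ell$. The derivative of $z\mapsto e^z/(1+e^z)$ is
bounded below on $[-\ell,\ell]$. Therefore
\[
2\,\Et|\pi_1(\varphi)-F(M)|\ge
\Et\Big|\frac\Gamma{1+\Gamma}-\frac{\Gamma'}{1+\Gamma'}\Big|\ge cN^{-3/2}.\qedhere
\]
\end{proof}

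\begin{proof}[Proof of (ii)]
We build a signal whose final value determines its whole path with high
probability. Let $(v_k)_{k\ge1}$ be a dense sequence in $(0,1)$. For each $k$,
choose disjoint compact intervals $J_{k,1},\dots,J_{k,n_k}$ of length at most
$1/k$, and $\epsilon_k\in(0,1-v_k)$, so that $V$ stays in $\bigcup_lJ_{k,l}$
during $[v_k,v_k+\epsilon_k]$ with probability at least $1-2^{-k}10^{-3}$. This is
possible because $V_{v_k}$ has no atoms and $V$ is continuous. The intersection
$\Omega_2$ of these events has probability at least $1-10^{-3}$.

Let $\theta_k\in C_c^\infty((v_k,v_k+\epsilon_k))$ have integral one, and let
$g_k\in C_c^\infty(\R)$ equal $l$ on $J_{k,l}$. Put
$a(s,y)=\sum_kc_k\theta_k(s)g_k(y)$, where $c_k>0$ decreases so fast that
$a\in C_b^\infty$ and $\sum_{k'>k}c_{k'}n_{k'}<c_k$. Let $b\in C_b^\infty$ be
non-negative and strictly positive exactly on the open set
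\[
\bigcup_k\Big((v_k,v_k+\epsilon_k)\times\Big(\R\setminus\bigcup_lJ_{k,l}\Big)\Big).
\]
Define
\[
X_s=\Big(s,\ V_s,\ \int_0^sa(v,V_v)\,dv,\ \int_0^sb(v,V_v)\,dv\Big),\qquad h(X_s)=V_s .
\]
Then $\Omega_2$ is the event that the fourth coordinate of $X_1$ vanishes. On
$\Omega_2$ the third coordinate equals $\sum_kc_kl_k$, where
$V_{v_k}\in J_{k,l_k}$. By the choice of $c_k$, this number determines every
$l_k$. By density and continuity it determines the path $V$, in a Borel manner.

For fixed $Y$, every function of $V$ that vanishes off $\Omega_2$ is therefore a
function of $X_1$. Let $Z'$ be the replacement for $Z_1$, and put
$H=\rho_1(\one)Z'/\EX Z'$. Then
\[
\E\|\pi_1-\pi'\|_{TV}=\Et\big[\rho_1(\one)\|\pi_1-\pi'\|_{TV}\big]
\ge\Et\big[\one_{\Omega_2}|Z_1-H|\big].
\]
Let $V^*$ be a conditionally independent copy of $V$ given
$V_{s_1},\dots,V_{s_N}$, independent of $Y$. Define $Z_1^*$ and $\Omega_2^*$ from
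$V^*$. As $H$ is unchanged by this substitution, the last expectation is at least
$\frac12\Et[\one_{\Omega_2\cap\Omega_2^*}|Z_1-Z_1^*|]$. The variable
$R=\log Z_1-\log Z_1^*$ is quadratic in the Gaussian family $(V,V^*,Y)$, and
\[
\Et R^2\ge\Et\int_0^1(V_s-V_s^*)^2ds\ge\frac1{3(N+1)} .
\]
Indeed, there are at most $N+1$ gaps between the sampling times, and a gap of
length $d$ contributes at least $d^2/3$. Choose $\ell$ with
$\tilde P(|\log Z_1|>\ell)\le10^{-3}$. By \eqref{pz}, with probability at least
$1/144-4\cdot10^{-3}>0$ the event $\Omega_2\cap\Omega_2^*$ occurs and
$|Z_1-Z_1^*|\ge e^{-\ell}|R|\ge cN^{-1/2}$.
\end{proof}

\section{Proof of technical results}\label{s:tech}

We use the standard moment bounds for the flow \cite{Ku,Nu}. For every $q$,
$\sup_{s\le t}|X_s^x|$ has $L^q$ norm at most $C(1+|x|)$, and
$\|X_s^x-x\|_q\le w(x)\sqrt s$. For $|\alpha|\ge1$,
$\sup_{s\le t}\|\partial^\alpha X_s^x\|_q\le C$, where $C$ depends on $f,\sigma$
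only through the bounds for their derivatives of orders $1,\dots,|\alpha|$. By
the chain rule,
\begin{equation}\label{flow}
\partial^\alpha\sP_sg(x)=\sum_{|\alpha'|\le|\alpha|}
\EX\big[\Xi_{\alpha,\alpha'}\,\partial^{\alpha'}g(X_s^x)\big],\qquad
\|\Xi_{\alpha,\alpha'}\|_q\le C .
\end{equation}

\begin{proof}[Proof of Lemma \ref{chaos}]
Let $R$ be the remainder and $b=\|g\|_\infty\sqrt\Delta$. Iterating the linear
equation for the stochastic exponential expresses $R$ as a $(k+1)$-fold It\^o
integral whose innermost integrand is the exponential itself. If $b\le1$,
Burkholder's inequality gives $\la R\ra_{q,1}\le\|R\|_q\le Cb^{k+1}$. If $b>1$,
then \eqref{min} gives
$\la R\ra_{q,1}^q\le\Et|R|\le Cb^k\le Cb^{q(k+1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cancel}]
For $s_k$ in the $j$-th interval, let $U(s_k)$ be the result of the first $k-1$
integrations in $I_i^j(B_j)$. On that interval $U$ is adapted to the filtration
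of $Y$ enlarged by all the increments outside it, so its It\^o and Skorohod
integrals there agree. Thus $\sum_jI_i^j(B_j)$ is the Skorohod integral of $U$
with respect to $Y^{i_k}$. For $p>1$ this integral is a bounded map from
$\mathbb D^{1,p}(L^2[0,t])$ to $L^p$, by Meyer's inequalities
\cite[Section 1.5]{Nu}. We apply this for each $\iota$, add the $p$-th powers and
use Minkowski's inequality, to get
\[
\Big\|\sum_jI_i^j(B_j)\Big\|_p^2\le C\int_0^t\|U(s)\|_p^2\,ds
+C\int_0^t\!\!\int_0^t\|\sD_vU(s)\|_p^2\,dv\,ds .
\]
Let $s$ be in the $j$-th interval. Burkholder's inequality bounds $\|U(s)\|_p$ by
$Cb_j\delta_j^{(k-1)/2}$. It gives the same bound for $\|\sD_vU(s)\|_p$ when $v$
is outside the interval. When $v$ is inside it, $\sD_vU(s)$ is a sum of at most
$k-1$ iterated integrals of order $k-2$, and its norm is at most
$Cb_j\delta_j^{(k-2)/2}$. Integrating these bounds proves the lemma.
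\end{proof}

\begin{proof}[Proof of Lemma \ref{replace}]
Write $u=u_j$, $U=|u|_{2m+2}$ and $c=\sP_\Delta u(x)$. The chain may visit points
that the signal does not, so we first compare $u(y)$ with $c$. By
$\mathbf U(n',1)$ we have $\|\nabla(u^{1/N})(y)\|_N\le w(y)$ for $N\ge1$.
Integrating along a segment gives
$\|u(z)^{1/N}-u(y)^{1/N}\|_N\le|z-y|w(y)w(z)$. By \eqref{min}, \eqref{jensen} and
\eqref{root},
\begin{align*}
\Et\big[u(y)\one_{\{u(y)>2c\}}\big]&\le C\,\Et\Psi_N\big(c-u(y),u(y)\big)
\le C\int\big\|u(z)^{1/N}-u(y)^{1/N}\big\|_N^N\,\sP_\Delta(x,dz)\\
&\le w(x)w(y)\big(|y-x|+\sqrt\Delta\big)^N .
\end{align*}
Let $\xi$ be a function of the increments of $Y$ in the $j$-th interval. On
$\{u(y)\le2c\}$, since $U\ge u$,
\[
\Psi_q(\xi U(y),c)\le\Psi_q\big(\xi U(y),u(y)/2\big)
\le2^{q-1}\Theta_q\big(U(y),u(y)\big)\Psi_q(\xi,1).
\]
On the complement we use $\Psi_q(\xi U(y),c)\le|\xi|U(y)$ and
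\[
\Et\big[U(y)\one_{\{u(y)>2c\}}\big]\le\|U(y)\|_{2,u(y)}\,
\Et\big[u(y)\one_{\{u(y)>2c\}}\big]^{1/2}.
\]
As $\xi$ and $u$ are independent, for every $N$ we obtain
\begin{equation}\label{harnack}
\la\xi U(y)\ra_{q,c}^q\le w(x)w(y)
\Big(\la\xi\ra_{q,1}^q+\la\xi\ra_{1,1}\big(|y-x|+\sqrt\Delta\big)^N\Big).
\end{equation}

Call a term \emph{small} if it has the form $\E'[|\xi|\,b\,U(\chi)]$, where
$\E'$ integrates over auxiliary variables independent of $Y$, and the following
holds. The variables $b\ge0$ and $\chi$ are auxiliary, $\xi$ may depend on the
auxiliary variables and on the increments in the $j$-th interval, and for all $q$
\[
\E'[|\chi-x|^q]\le w(x)\Delta^{q/2},\qquad
\E'\big[\la\xi b\ra_{q,1}^{q'}\big]\le w(x)\Delta^{q'(\beta+1)}
\quad\text{for all }q'\ge1 .
\]
By \eqref{jensen}, H\"older's inequality and \eqref{harnack} with $N$ large, a
small term has $\la\cdot\ra_{q,c}$ at most $w(x)\Delta^{\beta+1}$. It remains to
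bound $|\hat Tu(x)-\bar Tu(x)|$ by a fixed number of small terms.

Write $G=(G-1-S)+(1+S)$. By (W2) and $\mathbf Q(m)$, the contributions of
$G-1-S$ to $\hat Tu$ and to $\bar Tu$ are bounded by small terms. The polynomial
$1+S$ is a finite sum of terms $\xi\,g_0(x_0)\cdots g_r(x_r)$. Here $x_l$ is the
position at the $l$-th node, $g_l$ is a product of components of $h$, and
$\|\xi\|_q\le C$. With $\sQ=\sQ_{\Delta/r}$ and $\sP=\sP_{\Delta/r}$, such a term
contributes
\[
\xi\sum_{l=1}^rg_0\sQ g_1\cdots\sQ g_{l-1}(\sQ-\sP)\,\Phi_l(x),\qquad
\Phi_l=g_l\sP g_{l+1}\cdots\sP(g_ru).
\]
Taylor's formula and $\mathbf Q(m)$ give
\begin{align*}
|(\sQ-\sP)\Phi_l(z)|\le{}&w(z)\Delta^{m+1}|\Phi_l|_{2m+1}(z)\\
&+C\int_0^1\!\!\int|y-z|^{2m+2}\,|\Phi_l|_{2m+2}\big(z+\theta(y-z)\big)\,(\sQ+\sP)(z,dy)\,d\theta .
\end{align*}
By \eqref{flow},
$|\Phi_l|_{2m+2}(z)\le\EX[\Xi\,U(X^z_{(r-l)\Delta/r})]$ with
$\|\Xi\|_q\le w(z)$. So the contribution is bounded by finitely many terms
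$\E'[|\xi|\,b\,U(\chi)]$ in which $b$ has $L^q$ norm at most $w(x)\Delta^{m+1}$
and $\chi-x$ has $L^q$ norm at most $w(x)\sqrt\Delta$. These terms are small,
because $m\ge\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
\emph{Conditions (W1) and (W2).} In (A) and (B), $G$ is an average of
exponentials $\mathcal E(g)$ with $\|g\|_\infty\le|\eta|$. Thus $\Et G=1$ and
$|\sD_vG|\le|\eta|G$. Let $K_i(s;\eta)$ be the corresponding average of
$\prod_\nu g_{s_\nu}^{i_\nu}$. Then (W2) follows from Lemma \ref{chaos} and
\eqref{jensen}. In (B) this kernel is \eqref{kernel} with $r=1$, because
$\theta$ falls between $s_\nu$ and $s_{\nu+1}$ with probability
$(s_{\nu+1}-s_\nu)/\Delta$.

In (C) we use \eqref{kernel} for $|i|\le2m$, and $K_i=0$ for $|i|=2m+1$. The
variable $\tilde S=S([\eta]_{\Delta^{-1/4}})$ has mean zero, and
$\|\tilde S\|_q\le C\Delta^{1/4}$ because $K_i$ is homogeneous of degree $|i|$.
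Hence, for all $N$,
\[
\Et|G-1-\tilde S|\le\Et\big[|\tilde S|\one_{\{|\tilde S|>1/2\}}\big]\le C\Delta^N .
\]
In particular $|\Et G-1|\le C\Delta$. Since $G\ge1/2$ and
$|\sD_vG|\le|\sD_v\tilde S|$, (W1) follows. If $S\ne\tilde S$, then
$\Delta^{1/4}|\eta|>1$, and so
\[
\Et|S-\tilde S|\le w(\eta)\big(\Delta^{1/4}|\eta|\big)^{4N}\le w(\eta)\Delta^N .
\]
Taking $N$ large and using $\Psi_q(z,1)\le|z|$, we obtain (W2).

\emph{Condition (W3).} On the simplex $0\le s_1\le\dots\le s_k\le\Delta$, let
\[
F_i(s)=\EX\Big[u(X_\Delta^x)\prod_\nu h^{i_\nu}(X^x_{s_\nu})\Big]
=\sP_{s_1}h^{i_1}\sP_{s_2-s_1}h^{i_2}\cdots h^{i_k}\sP_{\Delta-s_k}u(x).
\]
Differentiating in $s_\nu$ replaces the operator in the $\nu$-th place by its
commutator with $L$. Therefore
\[
\partial_s^\gamma F_i(s)=\sP_{s_1}A_1\sP_{s_2-s_1}A_2\cdots A_k\sP_{\Delta-s_k}u(x),
\]
where $A_\nu$ is the $\gamma_\nu$-fold commutator of $L$ with multiplication by
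$h^{i_\nu}$. Each commutation raises the order by at most one, so $A_\nu$ has
order at most $\gamma_\nu$. By induction, its coefficients are polynomials in the
derivatives of $h$ of order at most $2\gamma_\nu$ and, if $\gamma_\nu\ge1$, in
those of $f,\sigma$ of order at most $2\gamma_\nu-2$.

Let $|\gamma|\le m$, and move all derivatives to the right using \eqref{flow} and
Leibniz's rule. The coefficients of $A_\nu$ are differentiated at most
$\gamma_1+\dots+\gamma_{\nu-1}$ times, and the flow at most $m\le2m-2$ times. So
only the bounds in (a) are involved. The Markov property gives
$\partial_s^\gamma F_i(s)=\sum_{|\alpha|\le m}\EX[\Xi_\alpha\partial^\alpha u(X^x_\Delta)]$
with $\|\Xi_\alpha\|_q\le w(x)$. Conditioning on $X_\Delta^x$, we get
\begin{equation}\label{deriv}
|\partial_s^\gamma F_i(s)|\le\sR|u|_m(x),\qquad|\gamma|\le m,
\end{equation}
with regular kernels $\sR$. Finite sums and averages of regular kernels are again
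regular.

The polynomial $\lambda_l$ has degree $r$ and equals one at $s=l\Delta/r$. It
vanishes at every other point $l'\Delta/r$, since some gap
$l'_{\nu+1}-l'_\nu$ is then smaller than $l_{\nu+1}-l_\nu$. There are
$\binom{r+k}k$ such points, which is the dimension of the space of polynomials of
degree at most $r$ in $k$ variables. So the $\lambda_l$ form a Lagrange basis of
this space, and they are bounded on the simplex uniformly in $\Delta$. For the
kernel \eqref{kernel},
\[
\Lambda_{i,s}u(x)=\sum_l\lambda_l(s)F_i(l\Delta/r)-F_i(s).
\]
This expression does not change if we subtract from $F_i$ its Taylor polynomial
of degree $r=m-1$ at $0$. The integral form of the remainder and \eqref{deriv}
then give $|\Lambda_{i,s}u|\le\Delta^m\sR|u|_m$. This proves (W3) for (B), and for
(C) when $|i|\le2m$. For (C) and $|i|=2m+1$, the required power of $\Delta$ is
zero, and \eqref{deriv} with $\gamma=0$ suffices.

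For (A), the case $|i|=1$ is the linear interpolation just treated. For
$|i|\ge2$ it is enough to obtain a factor $\Delta$. Now
$\EX[K_i(s;\eta^x)u(X_\Delta^x)]$ is a convex combination of values $F_{i'}(s')$,
where $i'$ is a permutation of $i$ and $s'$ is a vertex of the simplex. By
\eqref{deriv} with $|\gamma|=1$, each of these values, and also $F_i(s)$, is
within $\Delta\,\sR|u|_m(x)$ of $F_{i'}(0)=F_i(0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{backward}]
Shift $[t_j,t]$ to $[0,T]$, and write $X=X^{j,x}$ and $Z=Z^{j,x}$. The function
$u_j$ and the components of $\sD_vu_j$ have the form
\[
F(x)=\EX[\varphi(X_T)ZH_0],\qquad H_0=1\ \text{ or }\ H_0=h^i(X_v).
\]
Under the probability measure $Z\,d\tilde P$ the law of the signal is unchanged,
and $dY=h(X)\,ds+dW$ with $W$ a Brownian motion independent of $V$. Therefore, if
$g$ is a process determined by $V$ and $q\ge2$,
\begin{equation}\label{tilt}
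\Et\Big[Z\Big|\int_0^Tg\cdot dY\Big|^q\Big]^{1/q}\le w(x)\sup_{s\le T}\|g_s\|_{2q}.
\end{equation}
No moment of $Z$ enters this bound.

(i) We have $\partial^\alpha F=\EX[ZH_\alpha]$, where $H_\alpha$ is a polynomial
in the $x$-derivatives of $\varphi(X_T)H_0$ and in the variables
\[
\partial^\gamma\log Z=\int_0^T\partial^\gamma[h(X_s)]\cdot dY_s
-\frac12\int_0^T\partial^\gamma\big[|h(X_s)|^2\big]ds,\qquad1\le|\gamma|\le|\alpha| .
\]
By \eqref{jensen}, $\varphi\ge1$, \eqref{tilt} and the flow estimates,
$\|\partial^\alpha F(x)\|_{q,u_j(x)}^q\le\Et[Z|H_\alpha|^q]\le w(x)$.

(ii) We use Bismut's integration by parts \cite{Bi,EL} with $Y$ held fixed. Let
$\nabla$ be the Malliavin derivative with respect to $V$, and put
\[
a_k(s)=T^{-1}\sigma^\top(\sigma\sigma^\top)^{-1}(X_s)\,\partial_kX_s,\qquad
\mathcal D_k=\partial_k-(\nabla\,\cdot\,,a_k)_{L^2[0,T]},
\]
where $\partial_k=\partial/\partial x^k$. With $J_s=\partial X_s/\partial x$ we
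have $\nabla_sX_T=J_TJ_s^{-1}\sigma(X_s)$, and so
$(\nabla X_T,a_k)_{L^2}=\partial_kX_T$. The duality formula gives, for smooth
functionals $\Phi$,
\[
\partial_k\EX[\varphi(X_T)\Phi]
=\EX\Big[\varphi(X_T)\Big(\mathcal D_k\Phi+\Phi\int_0^Ta_k\cdot dV\Big)\Big].
\]
Thus $\partial^\alpha F=\EX[\varphi(X_T)ZH_\alpha]$, where $H_\alpha$ does not
depend on $\varphi$ and is obtained from $H_0$ by $|\alpha|$ operations of the
form
\[
H\longmapsto\mathcal D_kH+H\Big(\mathcal D_k\log Z+\int_0^Ta_k\cdot dV\Big).
\]

All Malliavin--Sobolev norms of $X_s$ and of its $x$-derivatives are at most
$w(x)$ \cite[Section 2.2]{Nu}. Those of $a_k$ as an $L^2[0,T]$-valued variable,
of $\int a_k\cdot dV$, and of their $x$-derivatives are therefore at most
$w(x)T^{-1/2}$. Each application of $\mathcal D_k$ thus costs a factor of at most
$w(x)T^{-1/2}$ in these norms. For a composition $\mathcal D$ of $l\ge1$ such
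operators,
\[
\mathcal D\log Z=\int_0^T\mathcal D[h(X_s)]\cdot dY_s
-\frac12\int_0^T\mathcal D\big[|h(X_s)|^2\big]ds .
\]
By \eqref{tilt}, this variable has norm at most $w(x)T^{-l/2}$ in every
$L^q(Z\,d\tilde P)$. H\"older's inequality now gives
$\Et[Z|H_\alpha|^q]\le w(x)T^{-q|\alpha|/2}$. Finally, by \eqref{jensen},
\[
\|\partial^\alpha F(x)\|_{q,u_j(x)}^q
\le\sum_\iota\Et\big[\varphi_\iota(X_T)Z|H_\alpha|^q\big]
=\Et\big[Z|H_\alpha|^q\big]\le w(x)T^{-q|\alpha|/2},
\]
where on the right the sum over $\iota$ is written out.
\end{proof}

\end{document}
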